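\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Ergodicity of affine groups on nilmanifolds]
{Ergodicity and eigenfunctions of affine group actions on nilmanifolds,
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a group of affine maps of a compact nilmanifold $X$, ergodic
on the maximal torus factor $T$. Conze and Guivarc'h proved that all
eigenfunctions of $\Gamma$ on $X$ come from $T$, so that $\Gamma$ is ergodic
on $X$. We give a short proof which uses no Fourier decomposition, no
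representation theory and no information on individual elements of $\Gamma$.
It applies equally to finite dimensional invariant subspaces and to all
isometric factors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X=N/D$ be the quotient of a connected and simply connected nilpotent Lie
group $N$ by a discrete cocompact subgroup $D$, and let $m$ be the
$N$-invariant probability measure on $X$. A map $\gamma:X\to X$ is
\emph{affine} if
\begin{equation}\label{affine}
\gamma(nD)=\alpha_\gamma\,\tau_\gamma(n)D,\qquad n\in N,
\end{equation}
where $\alpha_\gamma\in N$ and $\tau_\gamma$ is a Lie group automorphism of
$N$ with $\tau_\gamma(D)=D$. Such a map preserves $m$. It induces an affine map
of the \emph{maximal torus factor} $T=N/N^1D$, where $N^1=[N,N]$.

\begin{defns}
Let $\Gamma$ be a group of affine maps of $X$, countable or not. A nonzero
$f\in L^2(X,m)$ is an \emph{eigenfunction} if, for each $\gamma\in\Gamma$, we
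have $f\circ\gamma=\beta(\gamma)f$ a.e.\ for some scalar $\beta(\gamma)$,
necessarily of modulus $1$. The action is \emph{ergodic} if its invariant
$L^2$ functions are a.e.\ constant.
\end{defns}

This note concerns Theorem 1.4 of J.-P.~Conze and Y.~Guivarc'h \cite{CoGu11}:
when $\Gamma$ is ergodic on $T$, its eigenfunctions on $X$ are functions on
$T$. The case of nilflows goes back to L.~Green (see \cite{AuGrHa63}) and that
of one affine map to W.~Parry (\cite{Pa69}, \cite{Pa70}). The general case does
not reduce to these, because an ergodic group may have no ergodic element
(see \cite{CoGu11}, Section 1).

We know of two earlier arguments for general $\Gamma$. The one in \cite{CoGu11}
extends Parry's method. It splits an eigenfunction along the characters of a
central torus, shows that ergodicity passes to subgroups of finite index, and
treats the stable and unstable directions of each automorphism. The remaining
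directions require a lemma, based on Burnside's theorem, about linear groups
with all eigenvalues of modulus $1$. Independently, B.~Bekka and Y.~Guivarc'h
(\cite{BeGu11}, Theorem 4) showed that ergodicity and weak mixing lift from $T$
to $X$. This comes out of their analysis of the Koopman representation, which
uses the decay of coefficients of the metaplectic representation.

The proof below needs none of these tools. We first divide out the central
directions along which the eigenfunction $f$ is constant. The function
$g\mapsto\|f\circ g-f\|_2$ then has an isolated zero at the identity of the
second center $Z_2$ of $N$, and this forces $\Gamma$ to preserve a norm on the
Lie algebra of $Z_2$. Now the stabilizer of a point $x\in X$ meets $Z_2$ in a
lattice which depends only on the image of $x$ in $T$. The norms of the
elements of this lattice are $\Gamma$-invariants of $x$, and they vary with $x$
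unless $N$ is abelian.

Section \ref{eigen} contains the proof, followed by remarks on the origin of
its ingredients. In Section \ref{isom} we observe that it covers all isometric
factors. The results of \cite{CoGu11} on random walks are a separate matter
and are not discussed.

\section{Eigenfunctions of a group of affine maps}\label{eigen}

We write $[g,h]=ghg^{-1}h^{-1}$. Let $Z$ be the center of $N$ and let
$$Z_2=\{a\in N:\ [n,a]\in Z \text{ for all } n\in N\}$$
be its second center. We take for granted the following classical facts
(see \cite{Ra72}, Chapter II, or \cite{CoGr90}, Chapters 1 and 5). The
exponential map of $N$ is a diffeomorphism. The subgroups $Z$ and $Z_2$ are the
exponentials of ideals of the Lie algebra, so that $Z$ and $Z_2/Z$ are vector
groups. Finally, $D\cap Z$ is cocompact in $Z$ and $D\cap Z_2$ is cocompact in
$Z_2$.

Since its values are central, the map $(n,a)\mapsto[n,a]$ from $N\times Z_2$ to
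$Z$ is a homomorphism in each variable. In particular $N^1$ commutes with
$Z_2$.

\medskip
{\bf Notations}: For $\gamma$ as in (\ref{affine}), let $\sigma_\gamma$ be the
automorphism $g\mapsto\alpha_\gamma\tau_\gamma(g)\alpha_\gamma^{-1}$ of $N$. It
preserves $Z$ and $Z_2$, agrees with $\tau_\gamma$ on $Z$, and satisfies
\begin{equation}\label{conj}
\gamma(gx)=\sigma_\gamma(g)\,\gamma(x),\qquad g\in N,\ x\in X.
\end{equation}
The stabilizer in $N$ of $x=nD$ is the discrete group $D_x=nDn^{-1}$. As $N$ is
connected, (\ref{conj}) therefore determines $\sigma_\gamma$, and
$\gamma\mapsto\sigma_\gamma$ is a homomorphism. It also gives
\begin{equation}\label{stab}
D_{\gamma x}=\sigma_\gamma(D_x).
\end{equation}

The first lemma produces an invariant norm. The second shows that such a norm
is an obstruction to ergodicity.

\begin{lem}\label{norm}
Let $V$ be a finite dimensional real vector space and $G$ a subgroup of
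$\operatorname{GL}(V)$. Suppose that $0$ is an isolated zero of a continuous
$G$-invariant function $u:V\to[0,\infty)$. Then $G$ preserves a norm on $V$.
\end{lem}

\begin{proof}
Fix a Euclidean norm $|\cdot|$. Choose $r,\varepsilon>0$ such that
$u\geq\varepsilon$ on the sphere of radius $r$. The set
$$W=\{v\in V:\ u(tv)<\varepsilon \text{ for all } t\in[0,1]\}$$
is $G$-invariant, contains a neighborhood of $0$, and lies in the ball of
radius $r$. Hence $\|v\|=\sup_{g\in G}|gv|$ is finite for every $v$. It is a
$G$-invariant norm.
\end{proof}

\begin{lem}\label{obstruction}
Let $\Gamma$ be a group of affine maps of $X$ such that the differentials
$d\sigma_\gamma$, $\gamma\in\Gamma$, preserve a norm on the Lie algebra of
$Z_2$. If $N$ is not abelian, there is a nonconstant continuous
$\Gamma$-invariant function on $T$.
\end{lem}

\begin{proof}
The function $q(a)=\|\log a\|$ on $Z_2$ is continuous, proper and invariant
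under every $\sigma_\gamma$. Put $\Delta=D\cap Z_2$. For $h:\RR\to[0,\infty)$
continuous with compact support and $x=nD$, define
\begin{equation}\label{defF}
F(x)=\sum_{a\in D_x\cap Z_2}h(q(a))=\sum_{a\in\Delta}h\big(q(nan^{-1})\big).
\end{equation}
When $n$ stays in a compact set, only finitely many $a\in\Delta$ contribute, so
$F$ is continuous. It is $\Gamma$-invariant by (\ref{stab}). It is a function
on $T$ because $N^1$ commutes with $Z_2$. It remains to choose $h$ so that $F$
is not constant.

As $N$ is nilpotent and not abelian, the vector group $Z_2/Z$ is nontrivial.
The cocompact subgroup $\Delta$ of $Z_2$ thus contains some $\delta\notin Z$.
Take $g\in N$ with $z=[g,\delta]\neq e$. Then $g^j\delta g^{-j}=z^j\delta$
tends to infinity with $j$. The continuous function
$n\mapsto q(n\delta n^{-1})$ is therefore unbounded on the connected group $N$,
and its range contains a half-line.

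On the other hand, $q(\Delta)$ has finitely many points in each bounded
interval. So there is $n_0\in N$ with
$t_0=q(n_0\delta n_0^{-1})\notin q(\Delta)$, and we can take $h$ equal to $1$
at $t_0$ and to $0$ on $q(\Delta)$. Then $F(eD)=0$ and $F(n_0D)\geq1$.
\end{proof}

\medskip
{\bf Factorization through the torus}

\begin{thm}[\cite{CoGu11}, Theorem 1.4]\label{main}
Suppose that a group $\Gamma$ of affine maps of $X=N/D$ is ergodic on
$T=N/N^1D$. Then each eigenfunction of $\Gamma$ on $X$ is the lift of an
eigenfunction on $T$. Consequently, for any group of affine maps, ergodicity on
$X$ and ergodicity on $T$ are equivalent.
\end{thm}

\begin{proof}
We prove the first assertion by induction on $\dim N$. If $N$ is abelian, then
$X=T$. Assume that $N$ is not abelian, let $f$ be an eigenfunction, and put
$$\ell(g)=\Big(\int_X|f(gx)-f(x)|^2\,dm(x)\Big)^{1/2},\qquad g\in N.$$
The function $\ell$ is continuous, and
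\begin{equation}\label{length}
\ell(gg')\leq\ell(g)+\ell(g'),\qquad \ell(g^{-1})=\ell(g),\qquad
\ell(\sigma_\gamma(g))=\ell(g).
\end{equation}
These relations follow from the invariance of $m$. For the last one we also use
(\ref{conj}) and $|\beta(\gamma)|=1$, which give, for a.e.\ $x$,
$$|f(\sigma_\gamma(g)\gamma x)-f(\gamma x)|=|f(\gamma(gx))-f(\gamma x)|
=|f(gx)-f(x)|.$$
Thus $S=\{g\in N:\ell(g)=0\}$ is a closed subgroup, preserved by every
$\sigma_\gamma$.

\medskip
a) \emph{We may assume that $S\cap Z$ is discrete.}

Let $K$ be the identity component of $S\cap Z$. The group $D\cap Z$ acts
trivially on $X$, so it lies in $S$, and $(S\cap Z)/(D\cap Z)$ is a closed
subgroup of the torus $Z/(D\cap Z)$. Its identity component $K/(K\cap D)$ is
compact. Hence $KD$ is closed, and the countable group $KD/K$ is a discrete
cocompact subgroup of $N/K$.

Since $\tau_\gamma(K)=\sigma_\gamma(K)=K$, the group $\Gamma$ acts by affine
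maps on the nilmanifold $N/KD$. It is ergodic on the corresponding torus
$N/N^1KD$, which is a factor of $T$. The function $f$ is a.e.\ equal to its
average over $K/(K\cap D)$, so it is an eigenfunction on $N/KD$. If
$K\neq\{e\}$, the induction hypothesis shows that $f$ comes from $N/N^1KD$,
hence from $T$, and we are done.

It remains to rule out the case $K=\{e\}$, which we now assume.

\medskip
b) \emph{The group $S\cap Z_2$ is discrete.}

Let $a\in S\cap Z_2$ and $n=\exp v\in N$. For every integer $j\geq1$ we have
$[n,a]=[\exp(v/j),a^j]$ and $\ell(a^{j})=0$. By (\ref{length}),
$$\ell([n,a])\leq2\,\ell(\exp(v/j))\longrightarrow0\qquad(j\to\infty).$$
So the connected group $\{[n,a]:n\in N\}$ lies in $S\cap Z$, and it is trivial
because $K=\{e\}$. This means that $a\in Z$. Hence $S\cap Z_2=S\cap Z$, which
is discrete.

\medskip
c) \emph{Conclusion.}

By b), the function $u=\ell\circ\exp$ on the Lie algebra of $Z_2$ has an
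isolated zero at $0$. By (\ref{length}) it is invariant under the maps
$d\sigma_\gamma$. These maps preserve a norm by Lemma \ref{norm}, and Lemma
\ref{obstruction} gives a nonconstant continuous invariant function on $T$.
This contradicts ergodicity on $T$ and completes the induction.

In particular, if $\Gamma$ is ergodic on $T$, an invariant function in $L^2(X)$
comes from $T$ and is constant. The converse holds because $T$ is a factor
of $X$.
\end{proof}

{\it Remarks.} 1) The only consequence of ergodicity that we used is that the
\emph{continuous} invariant functions on $T$ are constant.

\medskip
2) Several ingredients are borrowed. We have
$\ell(g)^2=2\|f\|_2^2-2\operatorname{Re}\langle f\circ g,f\rangle$, and the
invariance of this matrix coefficient is also basic in \cite{CoGu11}. Induction
through central quotients is used there and in \cite{Pa69}. Step b) is the
usual argument for the Mautner phenomenon in a Heisenberg group. The sum
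(\ref{defF}) is a Siegel transform (cf.\ \cite{Si45}), evaluated at the lattice
$D_x\cap Z_2$.

\medskip
3) The general plan has a precedent for flows. By C.~C.~Moore's theorem
\cite{Mo80}, a vector fixed by a one parameter subgroup is fixed by a normal
subgroup modulo which the adjoint action of the flow is relatively compact.
Damjanovi\'c, Wilkinson, Wu and Xu (\cite{DaWiWuXu26}, Section 2) combine this
theorem with a suspension to obtain smooth invariant functions and
eigenfunctions of a single affine map; for flows see also \cite{BrMo81}. We do
not use Moore's theorem. The two points which shorten the present proof are
that boundedness is needed only on $Z_2$ (Lemma \ref{obstruction}), and that it
holds there for the whole group at once (Lemma \ref{norm}).

\medskip
{\bf An example}

To see Lemma \ref{obstruction} in coordinates, take $N=\RR^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-x'y)$$
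and $D=\ZZ^3$. Here $Z_2=N$, and the stabilizer of $(x,y,z)D$ is
$$\{(i,\,j,\,k+2(xj-yi)):\ i,j,k\in\ZZ\},$$
which does not depend on $z$. Suppose that the maps $\sigma_\gamma$ preserve
the Euclidean norm, as the automorphism $(x,y,z)\mapsto(-y,x,z)$ does. Above
the point $(0,0)$ of $T$, all squared norms in the stabilizer are integers.
Above $(1/4,0)$, the value $5/4$ occurs. A function $h$ concentrated near
$\sqrt5/2$ gives an invariant function $F$ which separates these two points.

\section{Isometric factors and weak mixing}\label{isom}

The linear structure of $L^2(X)$ played almost no part above. As is often the
case with Mautner type arguments (cf.\ \cite{BaGe17}), an invariant distance is
enough.

\begin{prop}\label{metric}
Let $\Gamma$ be a group of affine maps of $X$, ergodic on $T$, which also acts
by isometries on a separable metric space $(Y,d)$. Let $f:X\to Y$ be measurable
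and such that, for each $\gamma\in\Gamma$, $f(\gamma x)=\gamma f(x)$ a.e. Then
$f$ is a.e.\ equal to a map which factors through $T$.
\end{prop}

\begin{proof}
Replacing $d$ by $\min(1,d)$, we assume $d\leq1$. Put
$$\ell(g)=\int_X d\big(f(gx),f(x)\big)\,dm(x).$$
The relations (\ref{length}) hold as before. The map $f$ is a uniform limit of
measurable maps with countably many values, and $m(gB\,\triangle\,B)\to0$ as
$g\to e$ for each measurable set $B$. So $\ell$ is continuous at $e$, hence
everywhere by (\ref{length}).

In step a), apply the averaging to the functions $d(f(\cdot),y)$, with $y$ in a
countable dense subset of $Y$. They determine $f$, which therefore descends to
$N/KD$. The rest of the proof of Theorem \ref{main} involves only $\ell$.
\end{proof}

Recall that an action is \emph{weakly mixing} if the constants form the only
nonzero finite dimensional invariant subspace of $L^2$. The last assertion
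below is part of \cite{BeGu11}, Theorem 4.

\begin{cor}
If $\Gamma$ is ergodic on $T$, every finite dimensional $\Gamma$-invariant
subspace of $L^2(X)$ lies in $L^2(T)$. If $\Gamma$ is weakly mixing on $T$, it
is weakly mixing on $X$.
\end{cor}

\begin{proof}
Let $f_1,\dots,f_r$ be an orthonormal basis of such a subspace. The map
$(f_1,\dots,f_r):X\to\CC^r$ is equivariant for a unitary action of $\Gamma$ on
$\CC^r$, so Proposition \ref{metric} applies. The second assertion follows,
since weak mixing implies ergodicity.
\end{proof}

\section{A question}

For countable $\Gamma$, the spectral gap property also lifts from $T$ to $X$
(\cite{BeGu11}, Theorem 1). Our argument does not give this, since Lemma
\ref{norm} requires exact invariance. Is there a version of it for almost
invariant functions which leads to an elementary proof of that theorem?

\end{document}
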